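# A sharp condition for the extinction of solutions of higher order parabolic equations with degenerate absorption potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Cauchy–Dirichlet problem for the $2m$-order equation $u_t+L(u)+a(x)|u|^{q-1}u=0$, $0<q<1$, $a\ge0$, in a bounded domain of $\mathbb R^N$. For all $m$ and $N$, we prove that every solution vanishes in finite time if
$$\int_0^1s^{-1}\big(\operatorname{meas}\{a\le s\}\big)^{2m/N}ds<\infty .$$
This improves a theorem of Belaud and Shishkov when $N\le2m$. A weaker condition, on the thickness of the sets $\{a\le s\}$, is also sufficient, and this improves their theorem when $N>2m$ as well. We then show that the integral condition is optimal for every linear coercive operator, of any order, with bounded measurable coefficients. For potentials with one slowly shrinking well it is necessary and sufficient. When it fails, we find the exact decay law of an open set of solutions which never vanish.

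*Key words:* higher order equation, strong absorption, extinction, Dini condition, invariant cone.

*MSC:* 35B40, 35K35, 35P15.

## 1. Introduction and main results

In a bounded domain $\Omega\subset\mathbb R^N$, $N\ge1$, we study the problem
$$u_t+L(u)+a(x)f(u)=0\ \text{ in }\Omega\times(0,\infty),\qquad f(u)=|u|^{q-1}u,\quad 0<q<1,\tag{1.1}$$
$$D^\alpha u=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad|\alpha|\le m-1,\tag{1.2}$$
$$u(\cdot,0)=u_0\in L^2(\Omega).\tag{1.3}$$
The potential $a$ is a nonnegative function in $L^\infty(\Omega)$, and
$$L(u)=(-1)^m\sum_{|\alpha|=m}D^\alpha a_\alpha(x,u,Du,\dots,D^mu),\qquad m\ge1.\tag{1.4}$$
Throughout the paper, the $a_\alpha(x,\xi)$, $\xi=\{\xi_\gamma\}_{|\gamma|\le m}$, are Carathéodory functions such that
$$|a_\alpha(x,\xi)|\le c_1\sum_{|\gamma|=m}|\xi_\gamma|,\tag{1.5}$$
$$\langle L(v),v\rangle=\sum_{|\alpha|=m}\int_\Omega a_\alpha(x,v,\dots,D^mv)D^\alpha v\,dx\ge c_0\|D^mv\|^2\quad\forall v\in W_0^{m,2}(\Omega),\tag{1.6}$$
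with $c_0>0$. Solutions and test functions are real and are extended by zero. The norm and scalar product of $L^2(\mathbb R^N)$ are $\|\cdot\|$ and $(\cdot,\cdot)$.

**Definition 1.1.** A *solution* of (1.1)–(1.3) is a function $u\in C([0,\infty);L^2(\Omega))\cap L^2_{loc}([0,\infty);W_0^{m,2}(\Omega))$ which satisfies (1.3), and satisfies (1.1) in $L^2_{loc}([0,\infty);(W_0^{m,2}(\Omega))^*)$. The problem has the *EFT-property* (extinction in finite time) if each solution, whatever $u_0$, is zero from some time on.

**Remark 1.1.** We call $L$ *monotone* if $\langle L(v)-L(w),v-w\rangle\ge0$ for all $v,w\in W_0^{m,2}(\Omega)$. By (1.6), linear operators are monotone. Monotonicity will serve only to guarantee that solutions exist.

Extinction caused by strong absorption goes back to Kalashnikov [9] for second order equations, and to Bernis [8] for higher order ones. Potentials with $\inf a=0$ were first treated, for $m=1$, by Kondratiev and Véron [10]. Their criterion involves ground state energies, which in our setting are
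$$\Lambda_a(s)=\inf\Big\{\|D^mv\|^2+s^{-1}\int_\Omega av^2dx:\ v\in W_0^{m,2}(\Omega),\ \|v\|=1\Big\}.$$
Belaud, Helffer and Véron [4] developed this method and made the criterion explicit. For $m=1$ and $a=\exp(-|x|^{-\nu})$, they obtained extinction when $\nu<2$ and non-extinction when $\nu>2$. Belaud and Shishkov [5] proved that the Dini condition $\int_0^1r^{-1}\omega(r)\,dr<\infty$ is sufficient for $a\ge\exp(-\omega(|x|)/|x|^2)$, under a regularity assumption on $\omega$. An abstract spectral approach is due to Belaud and Díaz [3]. For nonnegative solutions of second order quasilinear equations, necessary conditions as well as sufficient ones are given in [7].

The closest work is [6], where the order is arbitrary. Put
$$M_a(s)=\operatorname{meas}\{x\in\Omega:a(x)\le s\}.$$
Belaud and Shishkov prove there the EFT-property under the conditions
$$\int_0^1\frac{M_a(s)^{\min(2m/N,\,1)}}s\,ds<\infty\quad(N\ne2m),\qquad\int_0^1\frac{M_a(s)(-\ln M_a(s))}s\,ds<\infty\quad(N=2m).\tag{1.7}$$
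For $m=1$, using $L^\infty$ regularization, they reach the exponent $2/N$ in all dimensions. They give no necessary condition.

We show that the right condition, for all $m$ and $N$, is
$$\int_0^1s^{-1}M_a(s)^{2m/N}ds<\infty.\tag{1.8}$$
For sufficiency, only the thickness of the sets $\{a\le s\}$ matters. Given $\vartheta\in(0,1)$, let $R_{a,\vartheta}(s)$ be the infimum of all $r>0$ such that
$$\operatorname{meas}\{x\in\Omega\cap Q:a(x)\le s\}\le(1-\vartheta)r^N\quad\text{for every cube $Q$ of side }r.\tag{1.9}$$

**Theorem 1.1.** *Let $m,N\ge1$ and assume (1.4)–(1.6). Each of the following statements implies the next:*

a) *condition (1.8) holds;*

b) *$\int_0^1s^{-1}R_{a,\vartheta}(s)^{2m}ds<\infty$ for some $\vartheta\in(0,1)$;*

c) *$J:=\int_0^1s^{-1}\Lambda_a(s)^{-1}ds<\infty$;*

d) *problem (1.1)–(1.3) has the EFT-property.*

*Under c), $u(t)=0$ for $t\ge C(J+\ln^+\|u_0\|)$, where $C=C(m,N,q,\Omega,c_0,\|a\|_\infty)$.*

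The converse requires two definitions.

**Definition 1.2.** A point $x_0\in\Omega$ is *regular* for $L$ if there are constants $a^0_{\alpha\beta}$, $|\alpha|=|\beta|=m$, such that the function
$$e(x,\delta)=\sup_{0<|\xi|\le\delta}\frac1{|\xi|}\sum_{|\alpha|=m}\Big|a_\alpha(x,\xi)-\sum_{|\beta|=m}a^0_{\alpha\beta}\xi_\beta\Big|$$
satisfies $r^{-N}\int_{B(x_0,r)}e(x,\delta)\,dx\to0$ as $(r,\delta)\to(0,0)$. We then write $L_0=(-1)^m\sum a^0_{\alpha\beta}D^{\alpha+\beta}$.

Every point is regular for $(-\Delta)^m$, and more generally for a linear operator with continuous coefficients. Almost every point is regular if the functions $a_\alpha(x,\cdot)$ are differentiable at $\xi=0$ for a.e. $x$ (Lemma 5.3). This covers all linear operators satisfying (1.4)–(1.6).

**Definition 1.3.** Let $G$ be a bounded Lipschitz domain of measure $1$. The potential $a$ has a *well of shape $G$* at $x_0\in\Omega$ if:

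1. $M_a(s)>0$ for $s>0$, and $M_a(s)\to0$, $M_a(2s)/M_a(s)\to1$ as $s\to0$;
2. for each compact $K\subset G$ and all sufficiently small $s$, one has $a\le s$ a.e. on $x_0+M_a(s)^{1/N}K$.

For example, $\exp(-|x-x_0|^{-\nu})$ has a well at $x_0$ for every $\nu>0$ and every norm $|\cdot|$.

**Theorem 1.2.** *Let $L$ be monotone, and let $a$ have a well of shape $G$ at a regular point $x_0$. Then problem (1.1)–(1.3) has the EFT-property if and only if (1.8) holds.*

*If (1.8) fails, there is an open set of initial data in $L^2(\Omega)$, containing functions of arbitrarily small norm, whose solutions satisfy $u(t)\ne0$ for all $t$ and*
$$\lim_{t\to\infty}\frac1t\int_{\|u(t)\|^{1-q}}^1s^{-1}M_a(s)^{2m/N}ds=(1-q)\mu_1.\tag{1.10}$$
*Here $\mu_1$ is the first Dirichlet eigenvalue of $L_0$ in $G$.*

It follows that (1.8) is optimal for each individual operator.

**Theorem 1.3.** *Let $L$ be monotone and have a regular point; for instance, let $L$ be linear. Let $M:(0,1]\to(0,\infty)$ be nondecreasing, with*
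$$\ln M(s)/\ln s\to0\quad\text{as }s\to0.\tag{1.11}$$
*Then the EFT-property holds for all potentials with $M_a\le M$ on $(0,1)$ if and only if $\int_0^1s^{-1}M(s)^{2m/N}ds<\infty$.*

**Remark 1.2.** For $a=\exp(-|x-x_0|^{-\nu})$, conditions (1.7) mean $\nu<\min(N,2m)$. For $L=(-\Delta)^m$, Theorem 1.2 shows that the exact range is $\nu<2m$ in every dimension. When $L=-\Delta$, the qualitative part of Theorem 1.2 overlaps with [4] and may overlap with [7]. For $m\ge2$ we know of no earlier non-extinction result for such potentials.

**Remark 1.3.** Some assumption on the shape of the sets $\{a\le s\}$ is needed in Theorem 1.2, as Remark 2.1 shows. Assumption (1.11) is mild: adding $\exp(-\sqrt{-\ln s})$ to any nondecreasing $M$ enforces it without affecting the convergence of the integral. We do not know whether, for $m\ge2$, one can drop (1.11) or the requirement $M_a(2s)/M_a(s)\to1$.

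For $m\ge2$ there is no comparison principle, so a solution cannot be kept away from zero by a subsolution. Instead we rescale the solution according to its own norm. Over one unit of rescaled time, it is then uniformly close to a solution of the linear Dirichlet problem in $G$. The spectral gap of that problem gives a cone around the first eigenspace which is invariant through all the scales.

## 2. Proof of Theorem 1.1

As in [6], we start from the energy inequality
$$\frac12\frac d{dt}\|u\|^2+c_0\|D^mu\|^2+\int_\Omega a|u|^{1+q}dx\le0\quad\text{for a.e. }t,\tag{2.1}$$
and bound the dissipation from below in terms of $\|u\|$. The following proposition replaces $L^\infty$ regularization. The use of Chebyshev's inequality in its proof is taken from [6].

**Proposition 2.1.** *Let $\chi=\frac{2m}{N+2m}$ and $\eta=\min(\chi,\frac{1-q}2)$. There is $c>0$ such that, for all $v\in W_0^{m,2}(\Omega)$ with $h=\|v\|\in(0,1]$,*
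$$\|D^mv\|^2+\int_\Omega a|v|^{1+q}dx\ge c\,h^2\Lambda_a(h^\eta).$$

*Proof.* The set $E=\{|v|>h^{1/2}\}$ has measure at most $h$. By Lemma 5.1 and the Friedrichs inequality,
$$\int_Eav^2dx\le Ch^\chi\|D^mv\|^2\le Ch^\eta\|D^mv\|^2.$$
Outside $E$ we have $v^2\le h^{(1-q)/2}|v|^{1+q}\le h^\eta|v|^{1+q}$. Hence
$$h^2\Lambda_a(h^\eta)\le\|D^mv\|^2+h^{-\eta}\int_\Omega av^2dx\le(1+C)\|D^mv\|^2+\int_\Omega a|v|^{1+q}dx.\qquad\blacksquare$$

**Proposition 2.2.** *For $0<s\le1$, $\ \Lambda_a(s)^{-1}\le C(m,N,\vartheta)\big(R_{a,\vartheta}(\sqrt s)^{2m}+\sqrt s\big)$.*

*Proof.* Let $r$ satisfy (1.9) with $\sqrt s$ in place of $s$. Lemma 5.2, with $E=\{x\in\Omega:a\le\sqrt s\}$, gives for $v\in W_0^{m,2}(\Omega)$
$$\|v\|^2\le C\Big(r^{2m}\|D^mv\|^2+s^{-1/2}\int_\Omega av^2dx\Big)\le C(r^{2m}+\sqrt s)\Big(\|D^mv\|^2+s^{-1}\int_\Omega av^2dx\Big).$$
Take the infimum over $r$ and over $v$ with $\|v\|=1$. $\blacksquare$

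*Proof of Theorem 1.1.* Every $r$ with $(1-\vartheta)r^N>M_a(s)$ satisfies (1.9). So $R_{a,\vartheta}\le(M_a/(1-\vartheta))^{1/N}$, and a) implies b). Proposition 2.2 and the substitution $s\mapsto s^2$ show that b) implies c).

Assume c) and put $h(t)=\|u(t)\|$. By (2.1) and the Friedrichs inequality, $h$ is nonincreasing and $h(t)\le1$ for $t\ge t_*=C\ln^+\|u_0\|$. For $t>t_*$, as long as $h>0$, Proposition 2.1 gives $h'\le-ch\Lambda_a(h^\eta)$ a.e. The function $\Lambda_a$ is positive, and it is continuous because it is concave in $1/s$. Therefore
$$\frac d{dt}\int_0^{h(t)^\eta}\frac{ds}{s\Lambda_a(s)}=\frac{\eta h'}{h\Lambda_a(h^\eta)}\le-c\eta .$$
The integral lies between $0$ and $J$. So $h$ reaches zero no later than $t_*+J/(c\eta)$. $\blacksquare$

We record two consequences. The first extends a criterion of [4] to all orders.

**Corollary 2.1.** *If $\int_\Omega|\ln a|^pdx<\infty$ for some $p>N/(2m)$, the EFT-property holds.*

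*Proof.* Chebyshev's inequality gives $M_a(s)\le C(-\ln s)^{-p}$ for $s<1$, so (1.8) holds. $\blacksquare$

A compact set $\Sigma\ne\emptyset$ is *porous* if, for some $c\in(0,1)$, every ball of sufficiently small radius $r$ contains a ball of radius $cr$ disjoint from $\Sigma$. Finite sets and compact smooth submanifolds of dimension less than $N$ are porous.

**Corollary 2.2.** *Let $\Sigma$ be porous and $d(x)=\operatorname{dist}(x,\Sigma)$. Let $\omega$ be nondecreasing, with $0<\omega\le\omega_0$ and $\int_0^1r^{-1}\omega(r)\,dr<\infty$. If $a\ge\exp(-\omega(d)/d^{2m})$ in $\Omega\setminus\Sigma$, the EFT-property holds.*

*Proof.* We first argue as in the radial case of [6]. Let $\tau=-\ln s>0$. If $a(x)\le s$, then $d(x)^{2m}\le\omega_0/\tau$, and consequently
$$d(x)^{2m}\le\ell^{2m}:=\tau^{-1}\omega\big((\omega_0/\tau)^{1/(2m)}\big).$$
For large $\tau$, every cube of side $4\ell/c$ contains a ball of radius $2\ell$ disjoint from $\Sigma$. On the concentric open ball of radius $\ell$ we have $d>\ell$. Thus $R_{a,\vartheta}(s)\le4\ell/c$ with $\vartheta=(c/4)^N\operatorname{meas}B(0,1)$. Finally,
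$$\int_{\omega_0}^\infty\ell^{2m}d\tau=2m\int_0^1r^{-1}\omega(r)\,dr<\infty,$$
so condition b) holds. $\blacksquare$

**Remark 2.1.** Let $N\ge2$, let $\Sigma\subset\Omega$ be a sphere, and let $a=\exp(-d^{-\nu})$. Corollary 2.2 gives extinction for all $\nu<2m$, whereas (1.8) requires $\nu<2m/N$. So Theorem 1.1 is strictly stronger than the result of [6] for $N>2m$ too.

## 3. Proof of Theorem 1.2

Sufficiency is contained in Theorem 1.1. For necessity, we first attach a length $r(h)$ to each value $h$ of the norm of the solution. Put
$$\rho(s)=\int_1^2M_a(\lambda s)^{1/N}d\lambda,\qquad\kappa=2m+\frac{N(1-q)}2 .$$
The function $\rho$ is positive, bounded, nondecreasing and locally Lipschitz on $(0,\infty)$. Definition 1.3 and the monotonicity of $M_a$ imply that
$$\rho(s)\,M_a(\lambda s)^{-1/N}\to1\quad\text{as }s\to0,\quad\text{for every }\lambda>0.\tag{3.1}$$
Define $s(h)$ and $r(h)$ by
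$$s(h)\,\rho(s(h))^\kappa=h^{1-q},\qquad r(h)=\rho(s(h)).\tag{3.2}$$
Both functions are continuous and nondecreasing, and tend to $0$ with $h$. We also set
$$\Omega_h=\frac{\Omega-x_0}{r(h)},\qquad b_h(y)=\frac{a(x_0+r(h)y)}{s(h)},\qquad I(h)=\int_h^1r(z)^{2m}\frac{dz}z .$$
Note that $\overline G\subset\Omega_h$ for small $h$.

**Lemma 3.1.** *As $h\to0$:*

1. *$r(\theta h)/r(h)\to1$ for every $\theta\in(0,1)$;*
2. *$\|b_h\|_{L^\infty(K)}\to0$ for every compact $K\subset G$, and $\operatorname{meas}\{y\in\Omega_h\setminus G:b_h\le\lambda\}\to0$ for every $\lambda>0$;*
3. *if (1.8) fails, then $(1-q)I(h)\sim\int_{h^{1-q}}^1s^{-1}M_a(s)^{2m/N}ds\to\infty$.*

*Proof.* 1. By (3.2) and the monotonicity of $\rho$, we have $\theta^{1-q}s(h)\le s(\theta h)\le s(h)$. Now use (3.1).

2. Fix $\lambda>0$ and $K$. By (3.1), $\theta_h=r(h)M_a(\lambda s(h))^{-1/N}\to1$. Hence, for small $h$, the sets $\theta_hK$ lie in a fixed compact subset of $G$. Definition 1.3, applied at the level $\lambda s(h)$, gives $b_h\le\lambda$ a.e. on $K$ for small $h$. This proves the first claim.

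The whole set $\{b_h\le\lambda\}$ has measure $\theta_h^{-N}\to1$. So the upper limit of the measure of its part outside $G$ is at most $1-\operatorname{meas}K$, which can be made arbitrarily small.

3. The substitution $z^{1-q}=s\rho(s)^\kappa$ gives
$$(1-q)I(h)=\int_{s(h)}^{s(1)}\rho^{2m}\frac{ds}s+\frac\kappa{2m}\big(r(1)^{2m}-r(h)^{2m}\big).$$
When $r(h)\le1$, we also have
$$0\le\int_{h^{1-q}}^{s(h)}\rho^{2m}\frac{ds}s\le\kappa\,r(h)^{2m}|\ln r(h)|\to0 .$$
Thus $(1-q)I(h)=\int_{h^{1-q}}^1s^{-1}\rho^{2m}ds+O(1)$, and (3.1) gives the result. $\blacksquare$

Next we freeze the operator at $x_0$. For $r,\delta>0$ put
$$J_rv=\{r^{m-|\gamma|}D^\gamma v\}_{|\gamma|\le m},\qquad A_\alpha^{r,\delta}[v](y)=\delta^{-1}a_\alpha\big(x_0+ry,\delta J_rv(y)\big).$$

**Lemma 3.2.** *Let $r_n,\delta_n\to0$, and let $v_n$ be bounded in $L^2(0,1;W^{m,2}(\mathbb R^N))$. Then, for every ball $B$,*
$$A_\alpha^{r_n,\delta_n}[v_n]-\sum_\beta a^0_{\alpha\beta}D^\beta v_n\to0\quad\text{in }L^1(B\times(0,1)).$$

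*Proof.* The functions $W_n=|J_{r_n}v_n|$ are bounded in $L^2(\mathbb R^N\times(0,1))$. Fix $j\ge1$. Where $W_n\le j$, the modulus of the difference is at most $j\,e(x_0+r_ny,j\delta_n)$, whose integral over $B$ tends to zero by Definition 1.2. Where $W_n>j$, it is at most $CW_n\le CW_n^2/j$ by (1.5). The upper limit of the $L^1$ norms is therefore at most $C/j$, for every $j$. $\blacksquare$

By Plancherel's theorem, the form $\mathcal B(v,\varphi)=\sum a^0_{\alpha\beta}(D^\beta v,D^\alpha\varphi)$ is symmetric. It is also coercive. Indeed, for $\varphi\in C_0^\infty(G)$ and small $r$, inequality (1.6) applied to $\delta r^m\varphi((x-x_0)/r)$ reads
$$\sum_\alpha\int_GA^{r,\delta}_\alpha[\varphi]\,D^\alpha\varphi\,dy\ge c_0\|D^m\varphi\|^2,$$
and Lemma 3.2 gives $\mathcal B(\varphi,\varphi)\ge c_0\|D^m\varphi\|^2$.

So $\mathcal B$, on $W_0^{m,2}(G)$, defines a positive self-adjoint operator $L_G$ in $L^2(G)$ with compact resolvent. Let $0<\mu_1<\mu_2$ be its two smallest distinct eigenvalues. We need neither simplicity of $\mu_1$ nor positivity of an eigenfunction. On $L^2(\mathbb R^N)$ define
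$$Sw=e^{-L_G}(w|_G)\ \text{ (extended by zero)},\qquad(T_rw)(y)=r^{N/2}w(x_0+ry).$$
The operator $S$ is compact and self-adjoint, and $T_r$ is unitary. The central estimate is the following.

**Proposition 3.1.** *There is a nondecreasing function $\varepsilon(h)$, tending to $0$ as $h\to0$, with the following property. If $u$ is any solution, $t\ge0$, $h=\|u(t)\|>0$ and $r=r(h)$, then*
$$\|T_ru(t+r^{2m})-ST_ru(t)\|\le\varepsilon(h)\,h.$$

*Proof.* The left-hand side is at most $2h$. It therefore suffices to take arbitrary solutions $u_n$ and times $t_n$ with $0<h_n=\|u_n(t_n)\|\to0$, to put
$$r_n=r(h_n),\qquad v_n(\tau)=h_n^{-1}T_{r_n}u_n(t_n+r_n^{2m}\tau),\quad0\le\tau\le1,$$
and to prove that $\|v_n(1)-Sv_n(0)\|\to0$ along a subsequence.

Write $\Omega_n=\Omega_{h_n}$ and $b_n=b_{h_n}$. By (3.2), we have $h_n^{q-1}r_n^\kappa=1/s(h_n)$ and
$$\delta_n:=h_nr_n^{-m-N/2}=\big(s(h_n)\,r_n^{m(1+q)}\big)^{1/(1-q)}\to0.$$
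Changing variables in (1.1), we obtain for $\varphi\in C_0^\infty(\Omega_n)$ and every $\tau\in[0,1]$
$$(v_n(\tau),\varphi)=(v_n(0),\varphi)-\int_0^\tau\!\!\int_{\Omega_n}\Big(\sum_\alpha A_\alpha^{r_n,\delta_n}[v_n]D^\alpha\varphi+b_nf(v_n)\varphi\Big).\tag{3.3}$$
By (2.1), $\|v_n(\tau)\|$ is nonincreasing, $\|v_n(0)\|=1$, and
$$\int_0^1\Big(c_0\|D^mv_n\|^2+\int_{\Omega_n}b_n|v_n|^{1+q}dy\Big)d\tau\le\frac12.\tag{3.4}$$
Along a subsequence, $v_n\rightharpoonup v$ in $L^2(0,1;W^{m,2}(\mathbb R^N))$ and $v_n(0)\rightharpoonup v^0$ in $L^2(\mathbb R^N)$.

*Step 1: no mass remains outside $G$.* Fix $j\ge1$ and let
$$E_n(\tau)=\{y\in\Omega_n\setminus G:b_n\le j\}\cup\{|v_n(\tau)|>j\}.$$
By Lemma 3.1 and Chebyshev's inequality, $\operatorname{meas}E_n(\tau)\le j^{-2}+o(1)$, uniformly in $\tau$. On the rest of $\Omega_n\setminus G$ we have $v_n^2\le j^{-q}b_n|v_n|^{1+q}$. Lemma 5.1 and (3.4) give
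$$\limsup_{n\to\infty}\int_0^1\!\!\int_{\mathbb R^N\setminus G}v_n^2\le Cj^{-2\chi}+j^{-q}.$$
Since $j$ is arbitrary, $v_n\to0$ in $L^2((\mathbb R^N\setminus G)\times(0,1))$. In particular $v=0$ outside $G$. As $G$ is Lipschitz, $v\in L^2(0,1;W_0^{m,2}(G))$.

*Step 2: the limit equation.* Take $\varphi\in C_0^\infty(G)$ in (3.3). The absorption term tends to zero, because $b_n\to0$ in $L^\infty(\operatorname{supp}\varphi)$ and $|f(v_n)|\le1+|v_n|$. By Lemma 3.2, for every $\tau$,
$$(v_n(\tau),\varphi)\to(v^0,\varphi)-\int_0^\tau\mathcal B(v,\varphi).$$
Since $\|v_n(\tau)\|\le1$, the sequence $v_n(\tau)|_G$ converges weakly in $L^2(G)$ for every $\tau$. By dominated convergence, its limit equals $v(\tau)$ for a.e. $\tau$, and we take this limit as the representative of $v$. Then $v$ is the energy solution of $v'+L_Gv=0$, $v(0)=v^0|_G$. Hence $v(\tau)=e^{-\tau L_G}(v^0|_G)$, and $v(1)=Sv^0$.

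*Step 3: strong convergence in space-time.* Let $\Pi_j$ be the orthogonal projection of $L^2(G)$ onto the span of the first $j$ eigenfunctions of $L_G$. The restriction map $W^{m,2}(\mathbb R^N)\to L^2(G)$ is compact, so
$$\|w-\Pi_jw\|_{L^2(G)}\le d_j\|w\|_{W^{m,2}(\mathbb R^N)},\qquad d_j\to0.$$
For fixed $j$, Step 2 and dominated convergence give $\Pi_j(v_n-v)\to0$ in $L^2(G\times(0,1))$. Therefore $v_n\to v$ in $L^2(G\times(0,1))$. By Step 1, the convergence holds in $L^2(\mathbb R^N\times(0,1))$.

*Step 4: the final time.* Since $\|v_n(\tau)\|$ is nonincreasing, for $0<l<1$ we have
$$\limsup_{n\to\infty}\|v_n(1)\|^2\le\lim_{n\to\infty}\frac1l\int_{1-l}^1\|v_n\|^2d\tau=\frac1l\int_{1-l}^1\|v\|^2d\tau .$$
Letting $l\to0$ gives $\limsup\|v_n(1)\|\le\|v(1)\|$. By Step 2, $(v_n(1),v(1))\to\|v(1)\|^2$. Hence $v_n(1)\to v(1)=Sv^0$ strongly. Since $S$ is compact, $Sv_n(0)\to Sv^0$ strongly as well. $\blacksquare$

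We now iterate this estimate. Let $P$ be the orthogonal projection of $L^2(\mathbb R^N)$ onto the eigenspace of $\mu_1$. Given a solution $u$, put $t_0=0$ and, as long as $h_k>0$,
$$h_k=\|u(t_k)\|,\qquad r_k=r(h_k),\qquad t_{k+1}=t_k+r_k^{2m},$$
$$w_k=h_k^{-1}T_{r_k}u(t_k),\qquad p_k=\|Pw_k\|.$$

**Proposition 3.2.** *There is $h_*>0$ such that, if $0<h_0\le h_*$ and $p_0\ge\frac12$, then $h_k>0$ for all $k$, and*
$$h_k\to0,\qquad p_k\to1,\qquad h_{k+1}/h_k\to e^{-\mu_1}.$$

*Proof.* Put $\sigma_i=e^{-\mu_i}$ and, for $0\le p\le1$,
$$g(p)=\big(\sigma_1^2p^2+\sigma_2^2(1-p^2)\big)^{1/2},\qquad F(p)=\sigma_1p/g(p).$$
The function $F$ is continuous and increasing, $F\le1$, and $F(p)>p$ on $(0,1)$. Since $\|w_k\|=1$, the spectral theorem gives $\|PSw_k\|=\sigma_1p_k$ and $\|Sw_k\|\le g(p_k)$. Let $z_k=h_k^{-1}T_{r_k}u(t_{k+1})$. By Proposition 3.1,
$$\sigma_1p_k-\varepsilon(h_k)\le\|Pz_k\|\le\|z_k\|=\frac{h_{k+1}}{h_k}\le g(p_k)+\varepsilon(h_k).\tag{3.5}$$

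We first require $\varepsilon(h_*)\le\min(\sigma_1/4,(1-\sigma_1)/2)$. Suppose that $0<h_k\le h_*$ and $p_k\ge\frac12$. Then (3.5) gives
$$\frac{\sigma_1}4\le\frac{h_{k+1}}{h_k}\le\frac{1+\sigma_1}2<1.\tag{3.6}$$
In particular $w_{k+1}$ is defined, and
$$w_{k+1}=U_{\theta_k}z_k/\|z_k\|,\qquad\theta_k=r_{k+1}/r_k,\qquad(U_\theta w)(y)=\theta^{N/2}w(\theta y).$$
The dilations $U_\theta$ are unitary and strongly continuous in $\theta$, and $P$ has finite rank. Hence, in operator norm,
$$\|PU_\theta-P\|=\|U_{1/\theta}P-P\|\to0\quad\text{as }\theta\to1 .$$
By (3.6), $r(\sigma_1h_k/4)/r(h_k)\le\theta_k\le1$. So Lemma 3.1 provides a nondecreasing function $\varepsilon_1$, independent of $u$ and $k$, such that $\varepsilon_1(0+)=0$ and
$$2\varepsilon(h_k)/\sigma_2+\|PU_{\theta_k}-P\|\le\varepsilon_1(h_k).$$
Using (3.5) and $g\ge\sigma_2$, we get
$$p_{k+1}\ge\frac{\sigma_1p_k-\varepsilon(h_k)}{g(p_k)+\varepsilon(h_k)}-\|PU_{\theta_k}-P\|\ge F(p_k)-\varepsilon_1(h_k).\tag{3.7}$$

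Decrease $h_*$ so that $\varepsilon_1(h_*)\le F(\frac12)-\frac12$. Then $p_{k+1}\ge\frac12$ and $0<h_{k+1}\le h_*$. By induction, (3.6) and (3.7) hold for all $k$.

From (3.6), $h_k\to0$. From (3.7), the number $\underline p=\liminf p_k\in[\frac12,1]$ satisfies $\underline p\ge F(\underline p)$, so $\underline p=1$. Finally, (3.5) gives $h_{k+1}/h_k\to\sigma_1$. $\blacksquare$

*Proof of Theorem 1.2.* Suppose that (1.8) fails. The set
$$\mathcal U=\big\{u_0\in L^2(\Omega):\ 0<\|u_0\|<h_*,\ \ \|PT_{r(\|u_0\|)}u_0\|>\tfrac12\|u_0\|\big\}$$
is open, because $r(\cdot)$ is continuous and $T_r$ is strongly continuous in $r$. It contains $hT_{r(h)}^{-1}\varphi_1$ for all small $h$, where $\varphi_1$ is a normalized first eigenfunction of $L_G$.

Let $u_0\in\mathcal U$. A solution $u$ exists since $L$ is monotone (Section 5.3). By Proposition 3.2 and Lemma 3.1, $\ln(h_k/h_{k+1})\to\mu_1$ and $r_{k+1}/r_k\to1$. Consequently
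$$I(h_{k+1})-I(h_k)=\int_{h_{k+1}}^{h_k}r(z)^{2m}\frac{dz}z=(\mu_1+o(1))\,r_k^{2m}=(\mu_1+o(1))(t_{k+1}-t_k).$$
By Lemma 3.1, $I(h_k)\to\infty$. Summing over $k$, we find that $t_k\to\infty$ and $I(h_k)/t_k\to\mu_1$.

Since $\|u(t)\|$ is nonincreasing and every $h_k$ is positive, $u(t)\ne0$ for all $t$. For $t_k\le t\le t_{k+1}$ we have $I(h_k)\le I(\|u(t)\|)\le I(h_{k+1})$, and $t_{k+1}-t_k\to0$. Hence $I(\|u(t)\|)/t\to\mu_1$. By part 3 of Lemma 3.1, this is (1.10). $\blacksquare$

In the next two corollaries, $L$ is monotone and $x_0$ is a regular point.

**Corollary 3.1.** *Let $a(x)=a_*(|x-x_0|)$, where $a_*(r)=\exp(-\omega(r)/r^{2m})$ and $\omega>0$. Assume that $a_*$ is nondecreasing and that*
$$a_*(\theta r)/a_*(r)\to0\quad\text{as }r\to0,\quad\text{for every }\theta\in(0,1).\tag{3.8}$$
*Then the EFT-property holds if and only if $\int_0^1r^{-1}\omega(r)\,dr<\infty$.*

Both assumptions on $a_*$ hold if $r^{\epsilon-2m}\omega(r)$ is nonincreasing for some $\epsilon>0$. For $m=1$ this corresponds to the technical condition $r\omega'/\omega\le2-\epsilon$ of [5].

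*Proof.* For small $s$, the set $\{a\le s\}$ is a ball of radius $\ell(s)=\sup\{r:a_*(r)\le s\}>0$, and $\ell(s)\to0$. Fix $\theta\in(0,1)$. Since $a_*(\theta\ell(2s))\le2s$, condition (3.8) gives $a_*(\theta^2\ell(2s))\le s$ for small $s$. Thus $\ell(s)\ge\theta^2\ell(2s)$. It follows that $a$ has a well whose shape is a ball.

For small $s_0$, Fubini's theorem gives
$$\int_0^{s_0}\ell(s)^{2m}\frac{ds}s=2m\int_0^{\ell(s_0)}r^{2m-1}\ln\frac{s_0}{a_*(r)}\,dr=2m\int_0^{\ell(s_0)}\frac{\omega(r)}r\,dr+\ell(s_0)^{2m}\ln s_0 .$$
So (1.8) is equivalent to the Dini condition, and Theorem 1.2 applies. $\blacksquare$

**Corollary 3.2.** *Let $a=\exp(-|x-x_0|^{-\nu})$ with $\nu>0$, and let $\mu$ be the first Dirichlet eigenvalue of $L_0$ in the unit ball. The EFT-property holds if and only if $\nu<2m$. Otherwise, for a nonempty open set of initial data, as $t\to\infty$,*
$$\ln\ln\frac1{\|u(t)\|}\sim(1-q)\mu t\qquad(\nu=2m),$$
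$$\ln\frac1{\|u(t)\|}\sim\frac1{1-q}\Big(\frac{\nu-2m}\nu(1-q)\mu t\Big)^{\nu/(\nu-2m)}\qquad(\nu>2m).$$

*Proof.* Let $V=\operatorname{meas}B(0,1)$. Then $M_a(s)=V(-\ln s)^{-N/\nu}$ for small $s$, and $\mu_1=V^{2m/N}\mu$. Substitute in (1.8) and (1.10). $\blacksquare$

## 4. Proof of Theorem 1.3

If the integral converges, Theorem 1.1 applies. If it diverges, we construct a well from a regular minorant of $M$.

**Lemma 4.1.** *Let $M$ be as in Theorem 1.3, with $\int_0^1s^{-1}M^{2m/N}ds=\infty$. There is a continuous nondecreasing function $\overline M$ on $(0,1)$ such that $0<\overline M\le M$, $\int_0^1s^{-1}\overline M^{\,2m/N}ds=\infty$, and*
$$\overline M(s)\to0,\qquad\overline M(2s)/\overline M(s)\to1\qquad\text{as }s\to0.$$

*Proof.* For $\tau\ge0$ put
$$\psi(\tau)=\max\Big(-\ln M(e^{-\tau}),\ \frac N{2m}\ln(1+\tau)\Big).$$
This function is nonnegative and nondecreasing, and it tends to infinity. By (1.11), $\psi(\tau)=o(\tau)$.

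The nonincreasing function $e^{-2m\psi/N}=\min\big(M(e^{-\tau})^{2m/N},(1+\tau)^{-1}\big)$ is not integrable on $(0,\infty)$. Otherwise it would be $o(1/\tau)$, so it would equal $M(e^{-\tau})^{2m/N}$ for large $\tau$, contrary to the hypothesis.

Let $\overline\psi(\tau)=\int_1^2\psi(\lambda\tau)\,d\lambda=\tau^{-1}\int_\tau^{2\tau}\psi$. It is locally Lipschitz on $(0,\infty)$, and
$$\psi(\tau)\le\overline\psi(\tau)\le\psi(2\tau),\qquad0\le\overline\psi{}'(\tau)\le2\psi(2\tau)/\tau\quad\text{a.e.}$$
The last bound tends to zero as $\tau\to\infty$. Hence $\overline M(s)=\exp(-\overline\psi(-\ln s))$ has all the stated properties. $\blacksquare$

*Proof of Theorem 1.3.* Suppose that the integral diverges. Let $x_0$ be a regular point, and let $B_s$ be the closed ball with centre $x_0$ and measure $\overline M(s)$. Choose $s_0<1$ with $B_{s_0}\subset\Omega$, and put
$$a(x)=\inf\{s\in(0,s_0]:x\in B_s\}\ \text{ in }B_{s_0},\qquad a(x)=1\ \text{ in }\Omega\setminus B_{s_0}.$$
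Since $\overline M$ is continuous, $\{a\le s\}=B_{\min(s,s_0)}$ for $0<s<1$. Thus $M_a\le M$ on $(0,1)$, the potential $a$ has a well at $x_0$, and (1.8) fails. By Theorem 1.2, the EFT-property fails. $\blacksquare$

Both conditions (1.7) are of the form $\int_0s^{-1}\varphi(M_a(s))\,ds<\infty$, which defines the classes $S_\varphi$ of [6]. We can now say which such conditions imply extinction.

**Corollary 4.1.** *Let $L$ be as in Theorem 1.3. Let $\varphi$ be nondecreasing on $[0,\infty)$ and positive on $(0,\infty)$, with $\varphi(0)=0$ and $\varphi(z)=O(z^b)$ as $z\to0$ for some $b>0$. The condition $\int_0^1s^{-1}\varphi(M_a(s))\,ds<\infty$ implies the EFT-property if and only if $\liminf_{z\to0}z^{-2m/N}\varphi(z)>0$.*

*Proof.* If the lower limit is positive, the condition implies (1.8). Otherwise, choose $z_k\in(0,1)$ decreasing to $0$, with $\varphi(z_k)\le2^{-k}z_k^{2m/N}$. In the graph of $\tau\mapsto e^{-\sqrt\tau}$, insert at each height $z_k$ a horizontal segment of length $z_k^{-2m/N}$, shifting the rest of the graph to the right. This gives a nonincreasing function $Z$ with $e^{-\sqrt\tau}\le Z(\tau)\le1$ and
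$$\int_0^\infty Z^{2m/N}d\tau=\infty,\qquad\int_0^\infty\varphi(Z)\,d\tau\le\int_0^\infty\varphi(e^{-\sqrt\tau})\,d\tau+\sum_k2^{-k}<\infty .$$
Apply Theorem 1.3 to $M(s)=Z(-\ln s)$. $\blacksquare$

## 5. Appendix

### 5.1. Two elementary inequalities

Both inequalities are of a standard type. For eigenvalue bounds in the spirit of the second, see Lieb [11] and Maz'ya and Shubin [12].

**Lemma 5.1.** *Let $\chi=2m/(N+2m)$. For $v\in W^{m,2}(\mathbb R^N)$ and $E$ of finite measure,*
$$\int_Ev^2dx\le C(m,N)(\operatorname{meas}E)^\chi\big(\|v\|^2+\|D^mv\|^2\big).$$

*Proof.* Write $v=v_1+v_2$, where $\widehat{v_1}$ is the restriction of $\widehat v$ to $\{|\zeta|\le R\}$. Then $\|v_1\|_\infty\le CR^{N/2}\|v\|$ and $\|v_2\|\le CR^{-m}\|D^mv\|$. So
$$\int_Ev^2dx\le C\big(R^N\operatorname{meas}E\,\|v\|^2+R^{-2m}\|D^mv\|^2\big).$$
If $\operatorname{meas}E>0$, take $R=(\operatorname{meas}E)^{-1/(N+2m)}$. $\blacksquare$

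**Lemma 5.2.** *Suppose that $\operatorname{meas}(E\cap Q)\le(1-\vartheta)r^N$ for every cube $Q$ of side $r$. Then, for $v\in W^{m,2}(\mathbb R^N)$,*
$$\|v\|^2\le C(m,N,\vartheta)\Big(r^{2m}\|D^mv\|^2+\int_{\mathbb R^N\setminus E}v^2dx\Big).$$

*Proof.* Let $v_Q$ be the mean of $v$ on $Q$. Since $\operatorname{meas}(Q\setminus E)\ge\vartheta r^N$,
$$\|v_Q\|_{L^2(Q)}\le\vartheta^{-1/2}\big(\|v\|_{L^2(Q\setminus E)}+\|v-v_Q\|_{L^2(Q)}\big).$$
Apply the Poincaré inequality on $Q$ and sum over a tiling of $\mathbb R^N$. This gives
$$\|v\|^2\le Cr^2\|\nabla v\|^2+C\int_{\mathbb R^N\setminus E}v^2dx .$$
We conclude by Plancherel's theorem and the inequality $Cr^2|\zeta|^2\le\frac12+C'r^{2m}|\zeta|^{2m}$. $\blacksquare$

### 5.2. Regular points

**Lemma 5.3.** *If the functions $a_\alpha(x,\cdot)$ are differentiable at $\xi=0$ for a.e. $x$, then almost every point of $\Omega$ is regular.*

*Proof.* By (1.5), $a_\alpha(x,0)=0$ and the differential has the form $\sum_{|\beta|=m}a_{\alpha\beta}(x)\xi_\beta$, with bounded measurable $a_{\alpha\beta}$. Define $e_j(x)$ as $e(x,1/j)$, but with $a_{\alpha\beta}(x)$ in place of $a^0_{\alpha\beta}$. The functions $e_j$ are bounded and measurable, and $e_j\to0$ a.e.

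Almost every $x_0$ is a Lebesgue point of all the $a_{\alpha\beta}$ and all the $e_j$, and satisfies $e_j(x_0)\to0$. For such a point take $a^0_{\alpha\beta}=a_{\alpha\beta}(x_0)$. If $\delta\le1/j$, then
$$e(x,\delta)\le e_j(x)+\sum_{\alpha,\beta}|a_{\alpha\beta}(x)-a_{\alpha\beta}(x_0)|.$$
Hence the upper limit of the means of $e(\cdot,\delta)$ over $B(x_0,r)$, as $(r,\delta)\to(0,0)$, is at most $e_j(x_0)$ for every $j$. $\blacksquare$

### 5.3. Known results used above

Let $X=W_0^{m,2}(\mathcal O)$, where $\mathcal O$ is a bounded domain.

1. ([13, Proposition 23.23].) If $u\in L^2(0,T;X)$ and $u_t\in L^2(0,T;X^*)$, then $u\in C([0,T];L^2(\mathcal O))$, and $\|u\|^2$ is absolutely continuous with derivative $2\langle u_t,u\rangle$. Together with (1.6), this gives (2.1).

2. ([13, Theorem 30.A].) Let $\mathcal A:X\to X^*$ be monotone and hemicontinuous, with $\langle\mathcal Av,v\rangle\ge c\|v\|_X^2$, $c>0$, and $\|\mathcal Av\|_{X^*}\le C(1+\|v\|_X)$. For each $u_0\in L^2(\mathcal O)$, the problem $u_t+\mathcal Au=0$, $u(0)=u_0$, has exactly one solution in the class of item 1. This applies to $L_G$, and to $L+af$ when $L$ is monotone.

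3. ([1, Theorem 5.29].) If $G$ is a bounded Lipschitz domain and $v\in W^{m,2}(\mathbb R^N)$ vanishes a.e. outside $G$, then $v|_G\in W_0^{m,2}(G)$.
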